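\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\eps}{\epsilon}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\qdist}{\mathfrak{d}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\around}{around}
\DeclareMathOperator{\across}{across}

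\begin{document}

\title[Sharp crossing estimates for LQG geodesics]{The geodesics in Liouville quantum gravity determine $\gamma$: sharp annulus crossing estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for each $n\ge3$ the probability that some geodesic of the Liouville quantum gravity (LQG) metric with parameter $\xi>0$ makes $n$ crossings of the annulus $\{e^{-K}<|z|<1\}$ is $\exp(-(\frac{n^2}{2\pi^2\xi^2}+o(1))K(\log K)^2)$. This is the sharp form of the estimate by which Miller and Qian showed that LQG geodesics are singular with respect to $\SLE$. We deduce that the geodesic between two fixed points, viewed as an unparameterized planar curve, a.s.\ determines $\xi$. Its laws for different values of $\gamma$ are therefore singular with respect to each other, as well as to every $\SLE_\kappa$. We also find the optimal form of the Miller--Qian regularity estimate for geodesics, including the constant.
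\end{abstract}

\maketitle

\section{Introduction}

Liouville quantum gravity (LQG) is the random geometry obtained by weighting Euclidean lengths by $e^{\xi h}$, where $h$ is a Gaussian free field (GFF) and $\xi>0$. The field is only a distribution, so the associated metric $\qdist_h$ has to be defined as a limit. To each $\xi$ there corresponds a constant $Q=Q(\xi)>0$ which governs changes of coordinates. When $Q\ge2$ one writes $Q=2/\gamma+\gamma/2$ with $\gamma\in(0,2]$, and $\qdist_h$ is the $\gamma$-LQG metric. For instance, $\xi=1/\sqrt6$ corresponds to $\gamma=\sqrt{8/3}$. The range $Q<2$ is called supercritical.

Miller and Qian \cite{mq} proved that a $\gamma$-LQG geodesic is singular with respect to the Schramm--Loewner evolution ($\SLE$). Their argument compares the probabilities that the two curves cross an annulus many times. If the ratio of the radii is $e^K$, this probability is at least $e^{-CK}$ for $\SLE$, whereas for geodesics it is $O(e^{-aK})$ for every $a>0$. They also deduced that a.s.\ every geodesic $\eta$ satisfies
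\begin{equation}\label{eqn:mq}
\diam(\eta([s,t]))\le C(\delta,\eta)|\eta(t)-\eta(s)|^{1-\delta}\quad\text{for every }\delta\in(0,1).
\end{equation}
In this article we determine the true decay rate of the crossing probability. The rate depends explicitly on $\xi$. This leads to a stronger singularity theorem and to the optimal version of \eqref{eqn:mq}.

Much has been learned about LQG geodesics since \cite{mq}. The metric was constructed for $\gamma\in(0,2)$ in \cite{dddf,dfgps,gm} and for all $\xi>0$ in \cite{dg-unique}. Pfeffer \cite{pfeffer} and Ding and Gwynne \cite[Corollary~3.7]{dg-confluence} developed multiscale comparisons of distances around and across annuli for all $\xi$, and showed that the points of a geodesic are surrounded by short loops. Together with \cite{mq}, these are the earlier results closest to ours. Fan and Goswami \cite{fg} proved that geodesics have Euclidean dimension larger than $1$. Zero-one laws for this dimension and for other statistics were established by Gwynne, Pfeffer and Sheffield \cite{gps} and by Bhatia and Kavvadias \cite{bk}; the values of these statistics are not identified there. To our knowledge, neither the order of decay of the crossing probability nor the mutual singularity of the geodesics for different $\gamma$ was known.

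Throughout, $\xi>0$ is arbitrary and $h\mapsto\qdist_h$ is as follows.

\begin{assumption}\label{asump:main}
The map $h\mapsto\qdist_h$ is a measurable function from distributions to lower semicontinuous metrics on $\C$, which may take the value $\infty$. Whenever $h$ is a whole-plane GFF plus a (possibly random) continuous function, $\qdist_h$ is a.s.\ a length metric and the following hold.
\begin{enumerate}[(i)]
\item Locality: for each deterministic open set $U$, the internal metric of $\qdist_h$ on $U$ is a.s.\ a measurable function of $h|_U$.
\item Weyl scaling: a.s., for every continuous $f$, $\qdist_{h+f}(z,w)$ is the infimum, over paths from $z$ to $w$, of the integral of $e^{\xi f}$ against $\qdist_h$-length.
\item Affine covariance: for each fixed complex affine bijection $\varphi$, a.s.\ $\qdist_{h\circ\varphi+Q\log|\varphi'|}(z,w)=\qdist_h(\varphi(z),\varphi(w))$ for all $z,w$.
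\item Finiteness: any two fixed disjoint non-degenerate continua in a fixed connected open set $U$ are a.s.\ at finite internal distance in $U$.
\end{enumerate}
\end{assumption}

Such a map exists and is unique up to a multiplicative constant \cite[Theorem~1.8 and Proposition~1.9]{dg-unique}. From now on $h$ is a whole-plane GFF. A \emph{geodesic} is a path $\eta\colon[0,T]\to\C$, $0<T<\infty$, with $\qdist_h(\eta(s),\eta(t))=|t-s|$ for all $s,t$. The additive constant of $h$ affects only the parameterization of geodesics.

Write $A(z,r,R)=B(z,R)\setminus\ol{B(z,r)}$. A curve $\eta$ \emph{makes $n$ crossings} of $A(z,r,R)$ if there are times $\tau_0<\cdots<\tau_n$ at which it lies alternately in $\ol{B(z,r)}$ and in $\C\setminus B(z,R)$, starting with either set. Let $p_n(K)$ be the probability that some geodesic, with arbitrary endpoints, makes $n$ crossings of $A(0,e^{-K},1)$. (Our proofs enclose this event between measurable events, so $p_n(K)$ may be read as an outer probability.) Our first main result is the following.

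\begin{theorem}\label{thm:crossing}
For each $\xi>0$ and each integer $n\ge3$,
\[
\lim_{K\to\infty}\frac{-\log p_n(K)}{K(\log K)^2}=c_n,\qquad\text{where}\quad c_n:=\frac{n^2}{2\pi^2\xi^2}.
\]
\end{theorem}

The condition $n\ge3$ is needed. A geodesic of macroscopic size meets at least of order $e^K$ balls of radius $e^{-K}$ in a grid of order $e^{2K}$ such balls, so translation invariance gives $p_2(K)\ge ce^{-K}$.

Our second result strengthens the singularity theorem \cite[Theorem~1.3]{mq}. Let
\[
\Lambda(t)=\frac{t}{(\log t)^2}.
\]
For a curve $\eta$ which starts at $x$, let $M(\eta;r)$ be the supremum of those $K>0$ for which $\eta$ makes three crossings of $A(x,re^{-K},r)$, with $\sup\emptyset=0$. Set
\[
\Xi(\eta)=\limsup_{r\to0}\frac{M(\eta;r)}{\Lambda(\log\log r^{-1})}.
\]
This quantity does not involve $h$ or the parameterization of $\eta$.

\begin{theorem}\label{thm:singular}
Fix $\xi>0$ and distinct $x,y\in\C$. Almost surely, every geodesic $\eta$ which starts at $x$ satisfies
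\begin{equation}\label{eqn:lil}
\Xi(\eta)=\frac{2\pi^2\xi^2}{9}.
\end{equation}
The law of the geodesic from $x$ to $y$, viewed modulo parameterization, is singular with respect to the corresponding law for every $\xi'\ne\xi$. It is also singular with respect to the law of whole-plane $\SLE_\kappa$ from $x$ to $y$ for every $\kappa>0$.
\end{theorem}

For metrics which induce the Euclidean topology, the last sentence is the theorem of \cite{mq}. Since $\xi$ determines $Q$, \eqref{eqn:lil} shows that $\gamma$ can be read off from any initial segment of the geodesic. Moreover, if $\varphi$ is $C$-bi-Lipschitz on the range of $\eta$, then $M(\varphi\circ\eta;r/C)\ge M(\eta;r)-2\log C$. Hence $\Xi$ is a bi-Lipschitz invariant, and geodesics from fixed points with different parameters cannot be coupled so that one is a bi-Lipschitz image of the other.

Our third result is the optimal form of \eqref{eqn:mq}. Let
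\[
\omega_\eta(\eps)=\sup\{\diam(\eta([s,t])):s\le t,\ |\eta(t)-\eta(s)|\le\eps\}.
\]
In this notation, \eqref{eqn:mq} says that $\log(\omega_\eta(\eps)/\eps)=o(\log\eps^{-1})$.

\begin{theorem}\label{thm:regularity}
Fix $\xi>0$. Almost surely, every geodesic $\eta$ satisfies
\begin{equation}\label{eqn:regularity}
\limsup_{\eps\to0}\frac{(\log\log\eps^{-1})^2}{\log\eps^{-1}}\,\log\frac{\omega_\eta(\eps)}{\eps}\le\frac{4\pi^2\xi^2}{9},
\end{equation}
and there exists a geodesic for which equality holds.
\end{theorem}

For $\gamma=\sqrt{8/3}$, the constants in the three theorems are $3n^2/\pi^2$, $\pi^2/27$ and $2\pi^2/27$.

The geodesic which we construct to attain equality in \eqref{eqn:regularity} starts from an exceptional point. For the geodesic between two fixed points, \eqref{eqn:lil} implies that $\omega_\eta(\eps)/\eps$ is unbounded. Thus this geodesic is not a quasi-arc, and \eqref{eqn:mq} fails for it when $\delta=0$. We do not determine the left side of \eqref{eqn:regularity} for this geodesic.

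\subsection*{Outline}
Section~\ref{sec:prelim} collects the results which we quote. The upper and lower bounds in Theorem~\ref{thm:crossing} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Theorems~\ref{thm:singular} and~\ref{thm:regularity} are deduced in Section~\ref{sec:as}.

The constant $c_n$ arises as follows. View the annulus as a cylinder of length $K$ and circumference $2\pi$. There is no shortcut between two crossings of a geodesic, so moving from one crossing to the next must cost about $K$ times as much as a unit step along either of them. The field must therefore rise and fall by $\xi^{-1}\log K$ in each of the $n$ gaps. The cheapest such profile $f$ is piecewise linear in the angle, with slopes $\pm n\log K/(\pi\xi)$, and it has $\frac12\|f\|_\nabla^2=c_nK(\log K)^2$.

The use of good scales and of shortcuts around annuli comes from \cite{mq}. To obtain the sharp constant we work with annuli of vanishing modulus and with shortcuts between neighboring crossings. This reduces the upper bound to the tail of a single Gaussian seminorm. In the lower bound we steer geodesics by adding a function to the field, as is done in \cite[Section~5]{gm} and \cite[Section~5]{dg-unique}. Here the function must be chosen with asymptotically minimal energy.

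\section{Preliminaries}\label{sec:prelim}

\subsection{The Gaussian free field}
We refer to \cite{sheffield} and \cite[Section~3]{ds} for background. The whole-plane GFF is the standard Gaussian associated with the inner product $(f,g)_\nabla=\frac1{2\pi}\int\nabla f\cdot\nabla g$ on functions modulo constants. Modulo constants, its law is invariant under complex affine maps. By Assumption~\ref{asump:main}, $p_n(K)$ is therefore also the crossing probability for each annulus $A(z,re^{-K},r)$.

{\it Circle averages.} Let $h_r(z)$ be the average of $h$ on $\partial B(z,r)$. The process $t\mapsto h_{re^{-t}}(z)-h_r(z)$, $t\ge0$, is a standard Brownian motion. Integrating the covariance $-\log|z-w|$ gives
\begin{equation}\label{eqn:variance}
\Var(h_\rho(w)-h_r(0))\le\log(r/\rho)+2\log2\quad\text{if}\quad|w|+\rho\le2r.
\end{equation}

{\it Projections and the Markov property.} The projections of $h$ onto orthogonal subspaces are independent. In particular, if $S_1,\dots,S_N$ are disjoint open annuli, then $h=\Fh+\sum_jh^j$, where $h^j$ is a zero-boundary GFF on $S_j$, $\Fh$ is harmonic on each $S_j$, and the summands are independent. Here the additive constant is fixed using a circle disjoint from the $S_j$. If $\ell$ is a finite linear combination of differences of values at points of $\bigcup_jS_j$, then
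\begin{equation}\label{eqn:cm}
\Var\ell(\Fh)=\sup\{\ell(u)^2:\|u\|_\nabla\le1,\ u\text{ is harmonic on each }S_j\}.
\end{equation}

{\it Shifts.} If $\|f\|_\nabla<\infty$, the law of $h-f$ has density $\exp(-(h,f)_\nabla-\|f\|_\nabla^2/2)$ with respect to that of $h$. Since $h$ and $-h$ have the same law and $\cosh\ge1$, every measurable set $S=-S$ of fields modulo constants satisfies
\begin{equation}\label{eqn:shift}
\p[h-f\in S]\ge e^{-\|f\|_\nabla^2/2}\,\p[h\in S].
\end{equation}

\subsection{The LQG metric}
A point is \emph{singular} if it is at infinite distance from every other point. We use the following facts from \cite[Propositions~1.10--1.12]{pfeffer}. Almost surely, the identity map from $(\C,\qdist_h)$ to the Euclidean plane is continuous, and any two non-singular points are at finite distance and are joined by a geodesic. A fixed point is a.s.\ non-singular. In addition, the geodesic between two fixed points is a.s.\ unique (\cite[Theorem~1.2]{mq}, \cite[Lemma~2.7]{dg-unique}).

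A \emph{circuit} for $(z,\rho)$ is a path in $A(z,\rho,2\rho)$ which separates the two boundary circles. Let $\around_h(z,\rho)$ be the infimum of the $\qdist_h$-lengths of such circuits, and let $\across_h(z,\rho)$ be the $\qdist_h$-distance from $\partial B(z,3\rho)$ to $\partial B(z,4\rho)$. Both are determined by the field in any neighborhood of $\ol{B(z,4\rho)}$. Adding a continuous function $f$ to $h$ multiplies each of them by a factor between the infimum and the supremum of $e^{\xi f}$ on $B(z,4\rho)$. Set
\[
\Delta(z,\rho)=\max\left\{\left|\log\frac{\around_h(z,\rho)}{\rho^{\xi Q}e^{\xi h_\rho(z)}}\right|,\ \left|\log\frac{\across_h(z,\rho)}{\rho^{\xi Q}e^{\xi h_\rho(z)}}\right|\right\}.
\]
The law of $\Delta(z,\rho)$ does not depend on $(z,\rho)$. By \cite[Lemma~2.1]{dg-critical} and the remark following it, $\p[\Delta(z,\rho)>t]\le Ce^{-ct^2/\log t}$ for $t\ge3$. Hence
\begin{equation}\label{eqn:moments}
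\E[e^{p\Delta(z,\rho)}]<\infty\quad\text{for every }p>0.
\end{equation}

For a circuit $\sigma$ for $(z,\rho)$, let $U(\sigma)$ be the component of $\C\setminus\sigma$ which contains $z$. Then $B(z,\rho)\subseteq U(\sigma)\subseteq B(z,2\rho)$ and $\partial U(\sigma)\subseteq\sigma$.

\begin{lemma}\label{lem:circuits}
If $U(\sigma)$ and $U(\sigma')$ intersect and neither contains the other, then $\sigma\cap\sigma'\ne\emptyset$.
\end{lemma}
\begin{proof}
Write $U=U(\sigma)$ and $U'=U(\sigma')$, and suppose that $\sigma\cap\sigma'=\emptyset$. The connected set $\sigma'$ is either contained in $U$ or disjoint from $U$. In the second case $U\subseteq U'$, which is excluded. So $\sigma'\subseteq U$, and likewise $\sigma\subseteq U'$. The bounded non-empty open set $U\cup U'$ then contains its boundary, which is impossible.
\end{proof}

\subsection{The Schramm--Loewner evolution}
Whole-plane $\SLE_\kappa$ from $x$ to $y$ is the image of whole-plane $\SLE_\kappa$ from $0$ to $\infty$ under any M\"obius map which sends $(0,\infty)$ to $(x,y)$. We need only one property of it.

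\begin{proposition}[{\cite[Proposition~2.1]{mq}}]\label{prop:sle}
For each $\kappa>0$ and $n\ge1$ there is $\alpha>1$ with the following property. Almost surely, for all small enough $\eps$, whole-plane $\SLE_\kappa$ from $0$ to $\infty$ makes $n$ crossings of $A(z,\eps^\alpha,\eps)$ for some $z\in A(0,1,2)$.
\end{proposition}

\subsection{Concentration}
The Borell--TIS inequality \cite[Theorem~2.1.1]{at} states the following. If $\Phi$ is the a.s.\ finite supremum of a countable centered Gaussian family whose variances are at most $\sigma^2$, then
\begin{equation}\label{eqn:borell}
\p[\Phi\ge\E\Phi+t]\le e^{-t^2/(2\sigma^2)}\quad\text{for all }t>0.
\end{equation}
Hoeffding's inequality states that, among $N$ independent events of probability at most $q$, more than $(q+t)N$ occur with probability at most $e^{-2t^2N}$. We will also use the following lemma, which requires no independence of the events $\CT_k$.

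\begin{lemma}\label{lem:trials}
Let $(\CA_k)$ be a finite family of independent events with $\mu=\sum_k\p[\CA_k]>0$. Let $(\CT_k)$ be events with $\p[\CT_k^c\mid\CA_k]\le q$. Then $\p[\bigcup_k\CT_k]\ge1-4/\mu-2q$.
\end{lemma}
\begin{proof}
By Chebyshev's inequality, at least $\mu/2$ of the $\CA_k$ occur, except with probability at most $4/\mu$. By Markov's inequality, fewer than $\mu/2$ of the $\CA_k\setminus\CT_k$ occur, except with probability at most $2q$.
\end{proof}

\section{The upper bound}\label{sec:upper}

Fix $n\ge3$. In this section and the next, $K$ is large and
\[
L=\log K.
\]
Constants $C$ do not depend on $K$, and $o(1)$ refers to $K\to\infty$. Our goal here is the following.

\begin{proposition}\label{prop:upper}
We have $p_n(K)\le\exp(-(c_n-o(1))KL^2)$.
\end{proposition}

We cut $A(0,e^{-K},1)$ into about $KL^3$ thin annuli. In Section~\ref{subsec:good} we show that, outside an event of negligible probability, distances in most of them are governed by the harmonic part of the field. In Section~\ref{subsec:annulus} we show that $n$ crossings force this harmonic part to oscillate, and we bound the probability that it does so.

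Let $N=\lceil KL^3\rceil$ and $\delta=K/N$, so that $\log\delta^{-1}\le C\log L$. For $1\le j\le N$, set
\[
r_j=e^{-(j-1/2)\delta},\quad\rho_j=\frac{\delta r_j}{100},\quad S_j=A(0,e^{-\delta/2}r_j,e^{\delta/2}r_j),\quad S_j'=A(0,e^{-\delta/4}r_j,e^{\delta/4}r_j).
\]
Let $Z_j$ be a set of equally spaced points of $\partial B(0,r_j)$ such that consecutive points are at distance between $1.2\rho_j$ and $1.8\rho_j$. Then $\#Z_j\le C/\delta$. The balls $B(z,\rho_j)$, $z\in Z_j$, cover $\partial B(0,r_j)$, and $B(z,5\rho_j)\subseteq S_j'$. By Lemma~\ref{lem:circuits}, circuits for $(z,\rho_j)$ and $(z',\rho_j)$ intersect when $z,z'\in Z_j$ are consecutive.

Normalize $h$ by $h_1(0)=0$, and write $h=\Fh+\sum_jh^j$ as in Section~\ref{sec:prelim}. Define
\begin{align*}
W_j&=\max_{z\in Z_j}\ \sup_{w\in B(z,4\rho_j)}|\Fh(w)-\Fh(z)|,\\
V_j&=\sup\left\{\sum_{k=1}^{2n}|\Fh(r_je^{i\theta_{k+1}})-\Fh(r_je^{i\theta_k})|:\ \theta_1\le\cdots\le\theta_{2n+1}=\theta_1+2\pi\right\}.
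\end{align*}
Let $\ol W=N^{-1}\sum_jW_j$ and $\ol V=N^{-1}\sum_jV_j$. Both are suprema of countably many linear functionals of the kind in \eqref{eqn:cm}. We write $W_j(u)$ and $V_j(u)$ for the same expressions with a function $u$ in place of $\Fh$.

\subsection{Good scales}\label{subsec:good}
Let $\chi_j\in C_0^\infty(S_j)$ be equal to $1$ on $S_j'$. Then $\wh h^j=h-\chi_j\Fh$ is a whole-plane GFF plus a continuous function, and it agrees with $h^j$ on $S_j'$. Set
\[
\Delta_j=\max_{z\in Z_j}\max\left\{\left|\log\frac{\around_{\wh h^j}(z,\rho_j)}{r_j^{\xi Q}}\right|,\ \left|\log\frac{\across_{\wh h^j}(z,\rho_j)}{r_j^{\xi Q}}\right|\right\}.
\]
By locality $\Delta_j$ is a function of $h^j$, so $\Delta_1,\dots,\Delta_N$ are independent. We call the scale $j$ \emph{good} if $\Delta_j\le\sqrt L$ and $W_j\le\sqrt L$, and \emph{bad} otherwise. Put
\[
F(z)=\xi\Fh(z)+\xi Q\log r_j\quad\text{for }z\in Z_j,\qquad b=(1+\xi)\sqrt L+1.
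\]
If $j$ is good, then Weyl scaling gives
\begin{equation}\label{eqn:good}
\around_h(z,\rho_j)<e^{F(z)+b}\quad\text{and}\quad\across_h(z,\rho_j)\ge e^{F(z)-b}\quad\text{for all }z\in Z_j.
\end{equation}

\begin{proposition}\label{prop:good}
For each $a\in(0,1)$ there is $c>0$ such that, for all large $K$, the probability that more than $aN$ scales are bad is at most $2e^{-cKL^3}$.
\end{proposition}

We first bound the means of the quantities defined above.

\begin{lemma}\label{lem:means}
For all $j$ we have $\E[V_j+W_j+\Delta_j]\le C\log L$.
\end{lemma}
\begin{proof}
Let $m_j$ be the average of $\Fh$ on $\partial B(0,r_j)$, and let $w\in S_j'$. By the mean value property, $h_{\rho_j}(w)-h_{r_j}(0)$ is the sum of $\Fh(w)-m_j$ and a linear functional of $h^j$. These two terms are independent. So by \eqref{eqn:variance}, $\Fh(w)-m_j$ is a centered Gaussian with variance at most $\log\delta^{-1}+C$.

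Let $G_j$ be the supremum of $|\Fh-m_j|$ on $\bigcup_{z\in Z_j}B(z,4\rho_j)$. The function $e^{|\Fh-m_j|}$ is subharmonic on $S_j$, so
\[
\E[e^{G_j}]\le\frac1{\pi\rho_j^2}\int_{S_j'}\E[e^{|\Fh(w)-m_j|}]\,dw\le C\delta^{-3/2}.
\]
Jensen's inequality gives $\E G_j\le C\log L$. This handles $V_j\le4nG_j$ and $W_j\le2G_j$.

Next, $h_{\rho_j}(z)=\Fh(z)+h^j_{\rho_j}(z)$ for $z\in Z_j$. Thus Weyl scaling gives
\[
\Delta_j\le\max_{z\in Z_j}\Delta(z,\rho_j)+\xi\max_{z\in Z_j}|h^j_{\rho_j}(z)|+\xi W_j+\xi Q\log(100/\delta).
\]
The Green's function of $S_j$ is at most that of $B(0,2r_j)$, so $\Var h^j_{\rho_j}(z)\le\log(200/\delta)$. We apply the inequality $\E\max_zX_z\le\log\sum_z\E e^{X_z}$ to both maxima. By \eqref{eqn:moments} and $\#Z_j\le C/\delta$, each has mean at most $C\log L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:good}]
By Lemma~\ref{lem:means}, $\p[\Delta_j>\sqrt L]\le a/4$ for large $K$. By Hoeffding's inequality, at most $aN/2$ scales have $\Delta_j>\sqrt L$, except with probability $e^{-a^2N/8}$.

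Let $u$ be as in \eqref{eqn:cm} and put $e_j=\int_{S_j}|\nabla u|^2$, so that $\sum_je_j\le2\pi$. Since $|\nabla u|^2$ is subharmonic on $S_j$, it is at most $e_j/(\pi\rho_j^2)$ on each ball $B(z,4\rho_j)$ with $z\in Z_j$. Hence $W_j(u)\le4(e_j/\pi)^{1/2}$, and the Cauchy--Schwarz inequality gives $N^{-1}\sum_jW_j(u)\le(32/N)^{1/2}$. By \eqref{eqn:cm}, \eqref{eqn:borell} and Lemma~\ref{lem:means}, we have $\ol W\le C\log L+1$ except with probability $e^{-N/64}$. When this bound holds and $K$ is large, at most $aN/2$ scales have $W_j>\sqrt L$. Since $N\ge KL^3$, the result follows.
\end{proof}

\subsection{Annulus estimates}\label{subsec:annulus}
The next proposition is the geometric part of the upper bound.

\begin{proposition}\label{prop:oscillation}
Fix $a\in(0,1/4)$. For all large $K$ the following holds a.s. If at most $aN$ scales are bad and some geodesic makes $n$ crossings of $A(0,e^{-K},1)$, then
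\[
\ol V\ge(1-2a)\frac{2nL}{\xi}.
\]
\end{proposition}

We will need to know that at most scales a crossing spends only a small fraction of its length. This is the role of the following lemma. A counting argument of the same kind is used for \cite[Lemma~2.19]{pfeffer}.

\begin{lemma}\label{lem:increments}
Let $s_1<\cdots<s_m$ with $m\ge2$, and let $R=(s_m-s_1)/\min_k(s_{k+1}-s_k)$. Suppose that $0<w_k\le\min_{l\ne k}|s_k-s_l|$ for each $k$. Then
\[
\#\{k:\min(s_k-s_1,s_m-s_k)\le Kw_k\}\le4+2K\log R.
\]
\end{lemma}
\begin{proof}
If $k\ge3$ and $s_k-s_1\le Kw_k$, then
\[
\log\frac{s_k-s_1}{s_{k-1}-s_1}\ge\frac{s_k-s_{k-1}}{s_k-s_1}\ge\frac1K.
\]
The left side is positive for every $k\ge3$, and its sum over these $k$ is at most $\log R$. So at most $2+K\log R$ indices satisfy $s_k-s_1\le Kw_k$. The same bound holds for $s_m-s_k$ by symmetry.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:oscillation}]
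We may assume that $\ol V\le2nL/\xi$. Let $J$ be the set of good scales $j$ with $V_j\le L^2$. Then
\[
\#J\ge\Big(1-a-\frac{2n}{\xi L}\Big)N,\qquad\text{and}\qquad\max_{Z_j}F-\min_{Z_j}F\le\xi L^2\quad\text{for }j\in J.
\]
For $j\in J$ and $z\in Z_j$, use \eqref{eqn:good} to choose a circuit $\sigma_z$ for $(z,\rho_j)$ of length at most $e^{F(z)+b}$.

Let $\eta$ be a geodesic which makes $n$ crossings, with corresponding times $\tau_0<\cdots<\tau_n$. Let $1\le i\le n$ and $j\in J$. The path $\eta|_{[\tau_{i-1},\tau_i]}$ meets $\partial B(0,r_j)$, so it enters some $U(\sigma_z)$ with $z\in Z_j$. Its endpoints are outside $S_j$. We can therefore choose $z_{ij}\in Z_j$ and $t_{ij}\in(\tau_{i-1},\tau_i)$ with $\eta(t_{ij})\in\sigma_{z_{ij}}$. Write $F_{ij}=F(z_{ij})$.

\emph{Step 1: two distance bounds.} A path from $\eta(t_{ij})$ to $\C\setminus S_j$ must cross $A(z_{ij},3\rho_j,4\rho_j)$. By \eqref{eqn:good},
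\begin{equation}\label{eqn:exit}
|t-t_{ij}|\ge e^{F_{ij}-b}\quad\text{whenever }\eta(t)\notin S_j.
\end{equation}
This applies to $t=\tau_i$, and to $t=t_{ij'}$ for $j'\in J\setminus\{j\}$.

Now let $I$ be a closed arc of $\partial B(0,r_j)$, possibly a single point, with endpoints $z_{ij}$ and $z_{i'j}$. The circuits $\sigma_z$, $z\in I\cap Z_j$, form a chain from $\eta(t_{ij})$ to $\eta(t_{i'j})$. For large $K$ there are at most $\#Z_j\le e^b$ of them. Since $\eta$ is a geodesic,
\begin{equation}\label{eqn:shortcut}
|t_{ij}-t_{i'j}|\le\exp\Big(\max_{I\cap Z_j}F+2b\Big).
\end{equation}

\emph{Step 2: comparison of different scales.} This step uses $n\ge3$. Let $\ell=\tau_2-\tau_1$. For each $j\in J$ we have $t_{1j}<\tau_1<\tau_2<t_{nj}$. So \eqref{eqn:shortcut} gives $\log\ell\le\max_{Z_j}F+2b$. On the other hand, \eqref{eqn:exit} with $i=2$ gives $\min_{Z_j}F\le\log\ell+b$. It follows that
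\[
|F(z)-\log\ell|\le\xi L^2+2b\quad\text{for all }j\in J\text{ and }z\in Z_j.
\]
Both $t_{ij}$ and $\tau_1$ belong to $[t_{1j},t_{nj}]$, so \eqref{eqn:shortcut} now gives $|t_{ij}-\tau_1|\le\ell e^{CL^2}$. Combining this with \eqref{eqn:exit}, we obtain
\begin{equation}\label{eqn:range}
\ell e^{-CL^2}\le|t_{ij}-t_{ij'}|\le\ell e^{CL^2}\quad\text{for all }i\text{ and all distinct }j,j'\in J.
\end{equation}

\emph{Step 3: distinct crossings are far apart.} Fix $i$. Let $s_1<\cdots<s_m$ be the times $t_{ij}$, $j\in J$, and give $t_{ij}$ the weight $e^{F_{ij}-b}$. By \eqref{eqn:exit}, Lemma~\ref{lem:increments} applies, and $\log R\le CL^2$ by \eqref{eqn:range}. Hence, for all but $CKL^2$ scales $j\in J$, the time $t_{ij}$ is at distance at least $Ke^{F_{ij}-b}$ from both $s_1$ and $s_m$. The times $t_{i'j}$ with $i'\ne i$ lie outside $[s_1,s_m]$.

Discard the exceptional scales for all $i$. Since $KL^2=o(N)$, we are left with a set $J'\subseteq J$ such that $\#J'\ge(1-a-o(1))N$ and
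\begin{equation}\label{eqn:far}
|t_{ij}-t_{i'j}|\ge\exp\big(\max(F_{ij},F_{i'j})+L-b\big)\quad\text{for all }j\in J'\text{ and }i\ne i'.
\end{equation}

\emph{Step 4: oscillation.} Let $j\in J'$ and $i\ne i'$. By \eqref{eqn:shortcut} and \eqref{eqn:far}, every arc $I$ with endpoints $z_{ij}$ and $z_{i'j}$ satisfies
\[
\max_{I\cap Z_j}F\ge\max(F_{ij},F_{i'j})+L-3b.
\]
For large $K$ we have $L>3b$, so $I$ cannot be a single point. The points $z_{1j},\dots,z_{nj}$ are therefore distinct, and they divide $\partial B(0,r_j)$ into $n$ arcs. In each arc choose a point of $Z_j$ at which $F$ is largest. Together with the $z_{ij}$, this gives $2n$ cyclically ordered points such that the values of $F$ at consecutive points differ by at least $L-3b$. Hence $\xi V_j\ge2n(L-3b)$. Summing over $j\in J'$ and using $b=o(L)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
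We first bound the tail of $\ol V$. Let $u$ be as in \eqref{eqn:cm}, and again put $e_j=\int_{S_j}|\nabla u|^2$. In the coordinates $z=e^{-v+i\theta}$, the function $\partial_\theta u$ is harmonic for $v\in((j-1)\delta,j\delta)$. Its square is subharmonic, so $v\mapsto\int_0^{2\pi}(\partial_\theta u)^2d\theta$ is convex on this interval. Its value at the midpoint is thus at most its average, which is at most $e_j/\delta$ by the conformal invariance of the Dirichlet energy. Therefore
\[
V_j(u)\le\int_0^{2\pi}|\partial_\theta u(r_je^{i\theta})|\,d\theta\le\Big(\frac{2\pi e_j}{\delta}\Big)^{1/2},
\qquad
\frac1N\sum_jV_j(u)\le\Big(\frac{2\pi}{N\delta}\sum_je_j\Big)^{1/2}\le\frac{2\pi}{\sqrt K}.
\]
By \eqref{eqn:cm}, \eqref{eqn:borell} and Lemma~\ref{lem:means},
\[
\p[\ol V\ge C\log L+t]\le\exp\Big(-\frac{Kt^2}{8\pi^2}\Big)\quad\text{for all }t>0.
\]
Propositions~\ref{prop:good} and~\ref{prop:oscillation} now give, for each $a\in(0,1/4)$ and all large $K$,
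\[
p_n(K)\le2e^{-cKL^3}+\exp\left(-\frac K{8\pi^2}\Big((1-2a)\frac{2nL}{\xi}-C\log L\Big)^2\right).
\]
The right side is $\exp(-((1-2a)^2c_n+o(1))KL^2)$, and $a$ can be taken arbitrarily small.
\end{proof}

\section{The lower bound: Proof of Theorem~\ref{thm:crossing}}\label{sec:lower}

We prove the lower bound in a form which will also give the a.s.\ statements.

\begin{proposition}\label{prop:trap}
Fix $n\ge3$ and $a\in(0,1)$. For each large $K$ there are events $\CA_{w,r}$ and $\CT_{w,r}$, indexed by $w\in\C$ and $r>0$ and determined by $h$ modulo constants, with the following properties. All limits are as $K\to\infty$ and are uniform in $w,r$.
\begin{enumerate}[(i)]
\item $\p[\CA_{w,r}]\ge\exp(-((1+a)^2c_n+o(1))KL^2)$ and $\p[\CT_{w,r}\mid\CA_{w,r}]\to1$.
\item Events $\CA_{w,r}$ for which the annuli $A(w,re^{-K-9},re^9)$ are disjoint are independent.
\item Almost surely on $\CT_{w,r}$, some geodesic makes $n$ crossings of $A(w,re^{-K},r)$. If $n$ is odd, this is true of every geodesic which meets both $B(w,re^{-K-9})$ and $\C\setminus B(w,re^9)$.
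\item Suppose that $h$ is normalized to have average zero on a circle disjoint from $B(w,re^9)$. On an extended probability space there is a random continuous function $\psi$ such that $h+\psi$ has the conditional law of $h$ given $\CA_{w,r}$, and $\p[\|\psi\|_\infty\le CK]\to1$.
\end{enumerate}
\end{proposition}

We will construct events $\CA$ and $\CT$ for $(w,r)=(0,1)$. Then $\CA_{w,r}$ and $\CT_{w,r}$ are the same events for the field $h(w+r\,\cdot)$.

\subsection{A winding corridor}
Write $z=e^{-v+i\theta}$, and let $d$ be the flat distance on the cylinder of pairs $(v,\theta)\in\R\times(\R/2\pi\Z)$. Put $\theta_k=2\pi k/n$ and $m_k=\theta_k-\pi/n$. The \emph{chambers} are the rectangles
\[
P_k=(-4,K+4)\times(\theta_{k-1},\theta_k),\qquad1\le k\le n.
\]
The \emph{doors} are the following open segments in their boundaries:
\begin{itemize}
\item $D_0=\{-4\}\times(\theta_0,\theta_1)$, between $\{v<-4\}$ and $P_1$;
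\item for $1\le k<n$, a door between $P_k$ and $P_{k+1}$, namely $D_k=(K,K+4)\times\{\theta_k\}$ if $k$ is odd and $D_k=(-4,0)\times\{\theta_k\}$ if $k$ is even;
\item if $n$ is odd, $D_n=\{K+4\}\times(\theta_{n-1},\theta_n)$, between $P_n$ and $\{v>K+4\}$.
\end{itemize}
The \emph{wall} $\CW$ is $\bigcup_k\partial P_k$ with the doors removed. The \emph{road} $\Gamma$ is the union of:
\begin{itemize}
\item the segments $[-2,K+2]\times\{m_k\}$ for $1\le k\le n$;
\item for $1\le k<n$, the arc $\{K+2\}\times[m_k,m_{k+1}]$ if $k$ is odd and the arc $\{-2\}\times[m_k,m_{k+1}]$ if $k$ is even;
\item the segment $[-6,-2]\times\{m_1\}$ and the circle $\{v=-6\}$;
\item if $n$ is odd, the segment $[K+2,K+6]\times\{m_n\}$ and the circle $\{v=K+6\}$.
\end{itemize}
The road is connected. Since $\pi/n<2$, we have $d(\Gamma,\CW)=\pi/n$.

In this section we set $\delta=a/(100n)$, which does not depend on $K$. Every point of $B(z,4\delta|z|)$ is within $d$-distance $5\delta$ of $z$. Choose sets $Z_\Gamma\subseteq\Gamma$ and $Z_\CW\subseteq\CW$, each with at most $CK$ points, such that the balls $B(z,\delta|z|)$ centered at their points cover $\Gamma$ and $\CW$, respectively. Define
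\[
\CT=\Big\{\sum_{z\in Z_\Gamma}\around_h(z,\delta|z|)<\min_{z\in Z_\CW}\across_h(z,\delta|z|)\Big\}.
\]

\begin{lemma}\label{lem:corridor}
The event $\CT$ satisfies part (iii) of Proposition~\ref{prop:trap}.
\end{lemma}
\begin{proof}
On $\CT$, choose circuits $\sigma_z$ for $(z,\delta|z|)$, $z\in Z_\Gamma$, whose total length is less than the minimum in the definition of $\CT$. The sets $U(\sigma_z)$ cover $\Gamma$. Pass to a minimal subcover, and let $\CN$ be the union of the remaining circuits. Since $\Gamma$ is connected, Lemma~\ref{lem:circuits} shows that $\CN$ is connected. Its $\qdist_h$-diameter is thus at most the total length of the circuits.

The set $\CN$ is disjoint from $B(z,4\delta|z|)$ for each $z\in Z_\CW$. So a path from $\CN$ to $\CW$ has length at least $\min_{z\in Z_\CW}\across_h(z,\delta|z|)$. It follows that a geodesic with both endpoints in $\CN$ avoids $\CW$.

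Consider a path which starts in $\{v<-4\}$ and avoids $\CW$. Suppose that it ends in $\{v>K+4\}$ if $n$ is odd, and in $P_n\cap\{v<0\}$ if $n$ is even. It must visit $D_0,\dots,D_{n-1}$, and the first visits occur in this order. At these $n$ times and at its final time, it lies alternately in $\{v<0\}$ and $\{v>K\}$. It therefore makes $n$ crossings of $A(0,e^{-K},1)$.

Each set $U(\sigma_z)\cup\sigma_z$ has $d$-diameter at most $10\delta<\min(1,\pi/n)$. Hence $\CN$ contains a point of $\{v<-4\}$. It also contains a point of $\{v>K+4\}$ if $n$ is odd, and a point of $P_n\cap\{v<0\}$, close to $(-2,m_n)$, if $n$ is even. These two points are at finite distance, so they are non-singular and are joined by a geodesic. By the above, this geodesic makes $n$ crossings.

Finally, let $n$ be odd and let $\eta$ be a geodesic which meets $B(0,e^{-K-9})$ and $\C\setminus B(0,e^9)$. It meets the circle $\{v=K+6\}\subseteq\Gamma$ at a point of some $U(\sigma_z)$ in the subcover, and it is not contained in $U(\sigma_z)$. So it meets $\CN\cap\{v>K+4\}$. For the same reason it meets $\CN\cap\{v<-4\}$. The part of $\eta$ between these two visits makes $n$ crossings.
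\end{proof}

\subsection{The cost of the corridor}
Define
\[
g=\min\Big(0,\ \frac n\pi\,d(\cdot,\Gamma)-1\Big),\qquad\phi_t=\min(\max(v+9,0),t),\qquad\phi=\phi_{K+18}.
\]
These functions extend continuously to $\C$ and vanish outside $B(0,e^9)$. The function $g$ equals $-1$ on $\Gamma$ and $0$ on $\CW$. It is $(n/\pi)$-Lipschitz for $d$ and is supported in $\{-8\le v\le K+8\}$. Hence
\[
\|g\|_\nabla^2\le\frac{n^2}{\pi^2}(K+16),\qquad\|\phi\|_\nabla^2=K+18.
\]
We will push the field towards
\[
f=Q\phi+\frac{(1+a)L}{\xi}\,g.
\]
The first term cancels the factor $|z|^{\xi Q}$ in the size of distances near $z$, and the second makes the road short. By the triangle inequality,
\begin{equation}\label{eqn:energy}
\tfrac12\|f\|_\nabla^2\le((1+a)^2c_n+o(1))KL^2.
\end{equation}

Let $g^\circ$ be obtained from $g$ by subtracting its average on each circle centered at $0$. Then $g^\circ$ is orthogonal to all radial functions, and $|g^\circ|\le1$. Since $|\partial_\theta g|=n/\pi$ a.e.\ on $\{0<v<K\}$, we have $\|g^\circ\|_\nabla\ge1$ for large $K$. Let $H$ be the closed span of $g^\circ$ and the functions $\phi_t$, $0\le t\le K+18$. Modulo constants, it contains every radial function of finite energy whose gradient vanishes outside $A(0,e^{-K-9},e^9)$. In particular $f\in H$. The projection of $h$ onto $H$ is the continuous function
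\[
Y(z)=\beta_{\phi(z)}+X\frac{g^\circ(z)}{\|g^\circ\|_\nabla},\qquad\text{where}\quad\beta_t=h_{e^{9-t}}(0)-h_{e^9}(0),\quad X=\frac{(h,g^\circ)_\nabla}{\|g^\circ\|_\nabla}.
\]
Here $\beta$ is a standard Brownian motion and $X$ is an independent standard Gaussian. Define
\[
\CA=\{\|Y-f\|_\infty\le2\}.
\]

\begin{proof}[Proof of Proposition~\ref{prop:trap}]
Part (iii) is Lemma~\ref{lem:corridor}. Part (ii) holds because $\CA_{w,r}$ depends only on the projection of $h$ onto a space of functions whose gradients vanish outside $A(w,re^{-K-9},re^9)$. For disjoint annuli these spaces are orthogonal.

By the small ball estimate for Brownian motion,
\[
\p[\|Y\|_\infty\le2]\ge\p\Big[\sup_{t\le K+18}|\beta_t|\le1\Big]\,\p[|X|\le1]\ge e^{-CK}.
\]
Together with \eqref{eqn:shift} and \eqref{eqn:energy}, this gives the lower bound for $\p[\CA]$ in (i).

Normalize $h$ as in (iv). Then $h-Y$ is independent of $Y$. Let $Y^*$ be independent of $h$, with the conditional law of $Y$ given $\CA$. Put $\psi=Y^*-Y$ and $h^*=h+\psi$. Then $h^*$ has the conditional law of $h$ given $\CA$. We have $\|Y^*\|_\infty\le\|f\|_\infty+2\le CK$, and $\p[\|Y\|_\infty\le K]\to1$. This proves (iv).

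It remains to show that $h^*$ satisfies the inequality defining $\CT$ with probability tending to $1$. For $z\in Z_\Gamma\cup Z_\CW$, define the following function of the unconditioned field $h$:
\[
\Theta(z)=\Delta(z,\delta|z|)+\xi|h_{\delta|z|}(z)-h_{|z|}(0)|+\xi\sup_{z'\in B(z,4\delta|z|)}|Y(z')-\beta_{\phi(z)}|.
\]
The difference of circle averages is a centered Gaussian of bounded variance, by \eqref{eqn:variance}. The supremum is at most $|X|$ plus the oscillation of $\beta$ on an interval of length $10\delta$. So by \eqref{eqn:moments}, for each $p>0$, $\E[e^{p\Theta(z)}]$ is bounded uniformly in $z$ and $K$. Taking $p=20/a$ and using a union bound gives
\[
\p\Big[\max_{z\in Z_\Gamma\cup Z_\CW}\Theta(z)>\frac{aL}{10}\Big]\le CK\cdot K^{-2}\to0.
\]

Suppose that this maximum is at most $aL/10$, and let $z\in Z_\Gamma\cup Z_\CW$. We have $h_{|z|}(0)=h_{e^9}(0)+\beta_{\phi(z)}$ and $\phi(z)=9-\log|z|$. On $B(z,4\delta|z|)$,
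\[
|\xi Y^*-\xi Q\phi(z)-(1+a)Lg(z)|\le C+\frac{5\delta n}{\pi}(1+a)L\le C+\frac{aL}{25}.
\]
Put $c_h=\xi(h_{e^9}(0)+9Q+Q\log\delta)$, which does not depend on $z$. Apply Weyl scaling to $h^*=h-Y+Y^*$. The terms $\xi\beta_{\phi(z)}$ and $\xi Q\log|z|$ cancel. We find that $\log\around_{h^*}(z,\delta|z|)$ and $\log\across_{h^*}(z,\delta|z|)$ both differ from
\[
c_h+(1+a)Lg(z)
\]
by at most $\Theta(z)+C+aL/25$. This error is at most $aL/4$ for large $K$. Since $g=-1$ on $\Gamma$ and $g=0$ on $\CW$, we conclude that for large $K$
\[
\sum_{z\in Z_\Gamma}\around_{h^*}(z,\delta|z|)\le CK\cdot e^{c_h}K^{-1-3a/4}<e^{c_h}K^{-a/4}\le\min_{z\in Z_\CW}\across_{h^*}(z,\delta|z|).
\]
This completes the proof of (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crossing}]
Parts (i) and (iii) of Proposition~\ref{prop:trap} give
\[
p_n(K)\ge\exp(-((1+a)^2c_n+o(1))KL^2)\quad\text{for every }a\in(0,1).
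\]
Letting $a\to0$ gives a lower bound which matches Proposition~\ref{prop:upper}.
\end{proof}

\section{Singularity and regularity}\label{sec:as}

We will repeatedly use that, for fixed $c>0$,
\begin{equation}\label{eqn:inverse}
K=c\Lambda(t)\quad\text{implies}\quad K(\log K)^2=(c+o(1))t\quad\text{as }t\to\infty.
\end{equation}
The constants in \eqref{eqn:lil} and \eqref{eqn:regularity} are $1/c_3$ and $2/c_3$. We begin with an estimate which holds for all annuli at once.

\begin{proposition}\label{prop:uniform}
Fix $n\ge3$ and $c>2/c_n$. Almost surely, for each bounded set $U\subseteq\C$ there is $\eps_0>0$ such that no geodesic makes $n$ crossings of $A(z,\eps,\eps e^{c\Lambda(\log\eps^{-1})})$ for any $z\in U$ and $\eps<\eps_0$.
\end{proposition}
\begin{proof}
Fix $c'\in(2/c_n,c)$. For each large integer $m$, consider the annuli
\[
A(z',2e^{-m},2e^{-m+c'\Lambda(m)}),\qquad z'\in e^{-m}\Z^2\cap B(0,m).
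\]
There are $O(m^2e^{2m})$ of them. By Theorem~\ref{thm:crossing} and \eqref{eqn:inverse}, each is crossed $n$ times by some geodesic with probability $e^{-(c'c_n+o(1))m}$. By the Borel--Cantelli lemma, a.s.\ none of them is crossed $n$ times once $m$ is large.

Suppose that $z\in U$ and $e^{-m-1}<\eps\le e^{-m}$, and let $z'$ be a point of $e^{-m}\Z^2$ closest to $z$. For large $m$ we have $B(z,\eps)\subseteq B(z',2e^{-m})$ and $B(z',2e^{-m+c'\Lambda(m)})\subseteq B(z,\eps e^{c\Lambda(\log\eps^{-1})})$. So $n$ crossings of the annulus centered at $z$ would give $n$ crossings of the one centered at $z'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:singular}}

\begin{proof}[Proof of Theorem~\ref{thm:singular}]
If $e^{-m}\le r<e^{-m+1}$, then $M(\eta;r)\le M(\eta;e^{-m})+1$. So the limit superior which defines $\Xi$ may be taken along $r=e^{-m}$ with $m$ an integer. In particular, $\Xi$ is a Borel function on the space of curves modulo parameterization.

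Let $c>1/c_3$. By Theorem~\ref{thm:crossing} and \eqref{eqn:inverse}, the probability that some geodesic $\eta$ from $x$ has $M(\eta;e^{-m})>c\Lambda(\log m)$ is at most $m^{-cc_3+o(1)}$. This is summable. Hence a.s.\ $\Xi(\eta)\le c$ for every geodesic $\eta$ from $x$.

Now let $0<c<1/c_3$, and choose $a\in(0,1)$ with $(1+a)^2cc_3<1$. For a large integer $m$, apply Proposition~\ref{prop:trap} with $n=3$, $K=c\Lambda(\log m)$, $w=x$ and the radii
\[
r_k=e^{-m-k(K+20)},\qquad0\le k\le\frac m{K+20}.
\]
The events $\CA_{x,r_k}$ are independent, and the sum of their probabilities is at least $m^{1-(1+a)^2cc_3+o(1)}$, which tends to $\infty$. By Lemma~\ref{lem:trials}, the probability that some $\CT_{x,r_k}$ occurs tends to $1$ as $m\to\infty$. Thus a.s.\ this happens for infinitely many $m$.

Any geodesic $\eta$ from $x$ leaves $B(x,e^{9-m})$ when $m$ is large. For such $m$, $\CT_{x,r_k}$ implies that $M(\eta;r_k)\ge c\Lambda(\log m)$. Since $\log\log r_k^{-1}=\log m+O(1)$, we obtain $\Xi(\eta)\ge c$. Letting $c\to1/c_3$ from both sides proves \eqref{eqn:lil}. The laws for different values of $\xi$ are thus carried by disjoint level sets of $\Xi$.

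For the last assertion we argue as in \cite{mq}. Realize whole-plane $\SLE_\kappa$ from $x$ to $y$ using a M\"obius map whose pole has modulus $10$. This map is bi-Lipschitz on $B(0,3)$. By Proposition~\ref{prop:sle}, there are $\alpha>1$ and $C<\infty$ such that a.s., for all small $\eps$, the curve makes three crossings of $A(z,C\eps^\alpha,\eps/C)$ for some $z$ in a fixed bounded set. Since $\Lambda(t)=o(t)$, Proposition~\ref{prop:uniform} shows that a.s.\ no geodesic has this property.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:regularity}}
To attain equality in \eqref{eqn:regularity} we will start a geodesic inside an infinite sequence of corridors. In the supercritical case we must make sure that its starting point is not singular. This is the reason for the bound on $\qdist_h$ in the next lemma. We call a point \emph{rational} if both of its coordinates are.

\begin{lemma}\label{lem:nearby}
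Fix $0<c<2/c_3$ and $q\in\C$. Almost surely, for every $\eps>0$ there are a rational point $w$ and $r\in(0,\eps)$ such that $|w-q|<\eps$, $\qdist_h(q,w)<\eps$, and the following holds with $K=c\Lambda(\log r^{-1})$. Every geodesic which meets both $B(w,re^{-K-9})$ and $\C\setminus B(w,re^9)$ makes three crossings of $A(w,re^{-K},r)$.
\end{lemma}
\begin{proof}
The statement does not depend on the additive constant, so we may take $h_1(q)=0$. Choose $a\in(0,1)$ with $(1+a)^2cc_3<2(1-a)$. Let $r=2^{-m}$ and $s=r^a$, and apply Proposition~\ref{prop:trap} with $n=3$ and $K=c\Lambda(\log r^{-1})$. Choose at least $C^{-1}r^{-2(1-a)}$ rational points $w\in A(q,s/2,s)$ at mutual distances at least $2e^9r$. The events $\CA_{w,r}$ are independent. By \eqref{eqn:inverse} and the choice of $a$, the sum of their probabilities tends to $\infty$ as $m\to\infty$.

By affine covariance, the law of the a.s.\ finite random variable
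\[
|w-q|^{-\xi Q}e^{-\xi h_{|w-q|}(q)}\qdist_h(q,w)
\]
does not depend on $w$. Also $h_{|w-q|}(q)$ is a centered Gaussian with variance at most $\log(2/s)$. Hence $\p[\qdist_h(q,w)\le s^{3\xi Q/4}]\to1$, uniformly in $w$. With $\psi$ as in part (iv) of Proposition~\ref{prop:trap}, we have $\qdist_{h+\psi}\le e^{\xi\|\psi\|_\infty}\qdist_h$. Since $K=o(\log s^{-1})$, it follows that
\[
\p[\qdist_h(q,w)\le s^{\xi Q/2}\mid\CA_{w,r}]\to1\quad\text{uniformly in }w.
\]
Apply Lemma~\ref{lem:trials} to the events $\CA_{w,r}$ and $\CT_{w,r}\cap\{\qdist_h(q,w)\le s^{\xi Q/2}\}$. With probability tending to $1$, one of the latter events occurs. So a.s.\ this happens for infinitely many $m$, and part (iii) of Proposition~\ref{prop:trap} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regularity}]
Fix $c>2/c_3$, and suppose that the conclusion of Proposition~\ref{prop:uniform} holds with $n=3$. Let $\eta\colon[0,T]\to\C$ be a geodesic and let $U$ be its range. Put $R=\eps e^{c\Lambda(\log\eps^{-1})}$, where $\eps<\eps_0$ is so small that $2R<|\eta(T)-\eta(0)|$.

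Suppose that $s<t$, that $|\eta(t)-\eta(s)|\le\eps$, and that $\diam(\eta([s,t]))>2R$. Then $\eta$ leaves $B(\eta(s),R)$ at some time between $s$ and $t$. One of the endpoints of $\eta$ also lies outside this ball. So $\eta$ makes three crossings of $A(\eta(s),\eps,R)$, a contradiction. Hence $\omega_\eta(\eps)\le2R$ for all small $\eps$. Letting $c\downarrow2/c_3$ along a sequence proves \eqref{eqn:regularity}.

We now construct a geodesic for which equality holds. Fix positive constants $b_k<2/c_3$ with $b_k\to2/c_3$. Almost surely, all rational points are non-singular, and Lemma~\ref{lem:nearby} holds for all rational $q$ and all $c=b_k$. Let $w_0=0$. For $k\ge1$, define $(w_k,r_k)$ inductively by applying the lemma with $q=w_{k-1}$, $c=b_k$ and
\[
\eps=2^{-k}\min\big(10^{-2},\ \min_{1\le j<k}r_je^{-K_j-9}\big),\qquad\text{where}\quad K_j=b_j\Lambda(\log r_j^{-1}).
\]
The points $w_k$ converge to a point $z$ which lies in $B(w_k,r_ke^{-K_k-9})$ for every $k\ge1$. By lower semicontinuity,
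\[
\qdist_h(0,z)\le\liminf_{k\to\infty}\qdist_h(0,w_k)\le1.
\]
So $z$ is non-singular, and there is a geodesic $\eta$ from $z$ to a rational point other than $z$.

For all large $k$, $\eta$ leaves $B(w_k,r_ke^9)$ and therefore makes three crossings of $A(w_k,r_ke^{-K_k},r_k)$. Any three crossings include two visits to the closed inner disk with a visit to $\C\setminus B(w_k,r_k)$ between them. With $\eps_k=2r_ke^{-K_k}$, this gives $\omega_\eta(\eps_k)\ge r_k/2$ for large $k$. Since $K_k=o(\log r_k^{-1})$, we have $\log\eps_k^{-1}\sim\log r_k^{-1}$. Consequently
\[
\log\frac{\omega_\eta(\eps_k)}{\eps_k}\ge K_k-\log4=\Big(\frac2{c_3}+o(1)\Big)\Lambda(\log\eps_k^{-1}).
\]
Thus equality holds in \eqref{eqn:regularity} for $\eta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{at}
R.~J. Adler and J.~E. Taylor.
\newblock {\em Random fields and geometry}.
\newblock Springer, New York, 2007.

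\bibitem{bk}
M.~Bhatia and K.~Kavvadias.
\newblock Uniformity of extremal behaviour along geodesics in Liouville quantum gravity.
\newblock arXiv:2608.22693, 2026.

\bibitem{dddf}
J.~Ding, J.~Dub\'edat, A.~Dunlap, and H.~Falconet.
\newblock Tightness of Liouville first passage percolation for $\gamma\in(0,2)$.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 132:353--403, 2020.

\bibitem{dg-unique}
J.~Ding and E.~Gwynne.
\newblock Uniqueness of the critical and supercritical Liouville quantum gravity metrics.
\newblock {\em Proc. Lond. Math. Soc.}, 126, 2023. arXiv:2110.00177.

\bibitem{dg-critical}
J.~Ding and E.~Gwynne.
\newblock The critical Liouville quantum gravity metric induces the Euclidean topology.
\newblock {\em Front. Math.}, 19, 2024. arXiv:2108.12067.

\bibitem{dg-confluence}
J.~Ding and E.~Gwynne.
\newblock Regularity and confluence of geodesics for the supercritical Liouville quantum gravity metric.
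\newblock {\em Probab. Math. Phys.}, 5, 2024. arXiv:2104.06502.

\bibitem{dfgps}
J.~Dub\'edat, H.~Falconet, E.~Gwynne, J.~Pfeffer, and X.~Sun.
\newblock Weak LQG metrics and Liouville first passage percolation.
\newblock {\em Probab. Theory Related Fields}, 178:369--436, 2020.

\bibitem{ds}
B.~Duplantier and S.~Sheffield.
\newblock Liouville quantum gravity and KPZ.
\newblock {\em Invent. Math.}, 185(2):333--393, 2011.

\bibitem{fg}
Z.~Fan and S.~Goswami.
\newblock Roughness of geodesics in Liouville quantum gravity.
\newblock arXiv:2205.00676, 2022.

\bibitem{gm}
E.~Gwynne and J.~Miller.
\newblock Existence and uniqueness of the Liouville quantum gravity metric for $\gamma\in(0,2)$.
\newblock {\em Invent. Math.}, 223:213--333, 2021.

\bibitem{gps}
E.~Gwynne, J.~Pfeffer, and S.~Sheffield.
\newblock Geodesics and metric ball boundaries in Liouville quantum gravity.
\newblock arXiv:2010.07889, 2020.

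\bibitem{mq}
J.~Miller and W.~Qian.
\newblock The geodesics in Liouville quantum gravity are not Schramm--Loewner evolutions.
\newblock {\em Probab. Theory Related Fields}, 177:677--709, 2020. arXiv:1812.03913.

\bibitem{pfeffer}
J.~Pfeffer.
\newblock Weak Liouville quantum gravity metrics with matter central charge $\mathbf c\in(-\infty,25)$.
\newblock {\em Probab. Math. Phys.}, 5, 2024. arXiv:2104.04020.

\bibitem{sheffield}
S.~Sheffield.
\newblock Gaussian free fields for mathematicians.
\newblock {\em Probab. Theory Related Fields}, 139(3-4):521--541, 2007.

\end{thebibliography}

\end{document}
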